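\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
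\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title{On the coefficients of Fermat-type equations of signature $(r,r,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq7$ be a prime and let $C_0$ be any odd positive integer. We prove that, for all but finitely many primes $q$ with $q^4\not\equiv1\pmod r$, the equation
$$
x^r+y^r=C_0\,q\,z^p
$$
has no non-trivial primitive solutions once the prime $p$ is large enough. The prime $q$ may be replaced by an arbitrary product of primes from an explicit set of positive density. The proof computes the action of wild inertia at~$2$ on a Frey curve, and deduces that the $j$-invariant of any curve obstructing the modular method generates $\Q(\zeta_r)^+$. The conjugates of its Legendre parameter then give three solutions of one unit equation. This leaves finitely many obstructing $j$-invariants for infinitely many levels together.
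\end{abstract}

\maketitle

\section{Introduction}

Let $r$ and $p$ be primes and let $C$ be a positive integer. This paper concerns the equation
\begin{equation}\label{eq:rrp}
x^r+y^r=Cz^p .
\end{equation}
As usual, we call an integer solution $(a,b,c)$ \emph{primitive} when $a$ and $b$ are coprime, and \emph{non-trivial} when $abc\neq0$. For fixed $r$ and $C$, one expects no such solutions for large $p$, unless $C$ is itself a sum of two coprime $r$-th powers.

Freitas \cite{Recipes} attached to \eqref{eq:rrp} Frey curves over $\Q(\zeta_r)^+$. Most of the asymptotic results obtained since then restrict $r$, the exponent $p$, or the solution; see Mocanu \cite{Mocanu}, Freitas--Najman \cite{FN} and Billerey--Chen--Dieulefait--Freitas \cite{BCDF}. Kara--Mocanu--\"Ozman \cite{KMO} treat all $C$ prime to $r$, but they assume a weak form of the Frey--Mazur conjecture and, in even degree, the Eichler--Shimura conjecture. Recently, Freitas \cite{Freitas} proved unconditionally that each $r\geq11$ admits infinitely many $C$ for which there are no solutions with $p$ large. His coefficients must be divisible by all the primes of an auxiliary finite set, which is built from the Hilbert newforms to be eliminated. They must also be prime to $3r$ and have no prime factor congruent to $1$ modulo $r$.

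We show that the finite set of primes that must \emph{all} divide $C$ can be traded for a finite set that \emph{one} prime factor of $C$ must avoid. Moreover, $C$ may contain any odd factor fixed in advance. For $d\mid r-1$, let $\cP_d$ be the set of primes $q\neq r$ whose order modulo $r$ is divisible by $d$. If $d$ is prime, then $\cP_d$ has density at least $1-1/d$.

\begin{theorem}\label{thm:main}
Let $r\geq7$ be prime, let $d$ be a divisor of $r-1$ with $d\nmid4$, and let $S$ be any finite set of primes. There is a finite set of primes $\cE$, depending only on $r$, $d$ and $S$, with the following property. Let $C$ be an odd positive integer whose prime factors all lie in $S\cup\cP_d$ and do not all lie in $\cE$. Then \eqref{eq:rrp} has no non-trivial primitive solutions for any prime $p$ that is sufficiently large in terms of $r$ and $C$.
\end{theorem}

\begin{corollary}\label{cor:main}
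Let $r\geq7$ be prime. The conclusion of Theorem~\ref{thm:main} holds in the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Given an odd $C_0\geq1$, it holds for $C=C_0q^k$ and every $k\geq1$, for all but finitely many primes $q$ with $q^4\not\equiv1\pmod r$.
\item If $(r-1)/2$ is a power of an odd prime, as for $r=7,11,19,23,47,59$, it holds for all but finitely many odd square-free $C$ having no prime factor congruent to $\pm1$ modulo $r$.
\end{enumerate}
\end{corollary}

These statements are unconditional and place no restriction on the solution. An exceptional set cannot be avoided: if $a+b=q$, then $(a,b,1)$ is a solution for every $p$ when $C_0=(a^r+b^r)/q$ and $k=1$.

For solutions with $r\nmid a+b$, the method also gives an explicit class of coefficients with no exceptions. It includes the primes of order $2$ or $4$ modulo $r$, which Corollary~\ref{cor:main} omits.

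\begin{theorem}\label{thm:explicit}
Let $r\geq7$ be prime, and let $C>1$ be an odd integer all of whose prime factors have even order modulo $r$. Then, for every sufficiently large prime $p$, the equation \eqref{eq:rrp} has no non-trivial primitive solution $(a,b,c)$ with $r\nmid a+b$.
\end{theorem}

We do not reach the full conjecture. In particular, nothing is proved here for $C=1$. The set $\cE$ comes from the Subspace Theorem, and we cannot compute it.

We outline the proof. Following Freitas--Siksek \cite{FS}, solutions for infinitely many $p$ lead to an elliptic curve $E'$ over $\Q(\zeta_r)^+$ congruent to a Frey curve $E$. Its Legendre parameter $\lambda$ is such that $\lambda$ and $1-\lambda$ are units away from $2rC$. As $C$ varies, this gives infinitely many unit equations. However, the primes above $\cP_d$ are fixed by the subgroup of order $d$ of $\Gal(\Q(\zeta_r)/\Q)$. The conjugates of $\lambda$ under this subgroup therefore give solutions of the single equation $\lambda X+(1-\lambda)Y=1$ that are units away from $2$, $r$ and $S$. By a theorem of Evertse--Gy\H{o}ry--Stewart--Tijdeman \cite{EGST}, only finitely many $\lambda$ admit three such solutions.

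The main task is to show that the conjugates of $\lambda$ are distinct, although $E'$ is known only through a congruence. We do this at the primes above $2$. One of Darmon's Frey representations shows that $a+b$ is odd. We then compute an invariant in $\Fbar_2$ of the field over which $E$ acquires good reduction, and prove that it distinguishes $E$ from the quadratic twists of all its other conjugates.

From now on $r\geq7$ is prime, $\zeta$ is a primitive $r$-th root of unity, $L=\Q(\zeta)$ and $K=L^+$. We put $\omega_k=\zeta^k+\zeta^{-k}$ and $\omega=\omega_1$. We write $\sigma_g$ for the automorphism $\zeta\mapsto\zeta^g$, and $\fr=(2-\omega)$ for the prime of $K$ above $r$. By a \emph{solution} we always mean a non-trivial primitive solution of \eqref{eq:rrp}.

\section{The Frey curve}\label{sec:Frey}

Let $a,b$ be coprime integers with $a+b\neq0$. Put $f_k=a^2+\omega_kab+b^2$ and $f=f_1$, so that
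\[
a^r+b^r=(a+b)\prod_{k=1}^{(r-1)/2}f_k=(a+b)\Norm_{K/\Q}(f).
\]
The factors $a+b,f_1,f_2,\dots$ are pairwise coprime away from $\fr$, and a prime $q\neq r$ dividing $\Norm_{K/\Q}(f)$ satisfies $q\equiv1\pmod r$; see \cite[\S2]{Recipes}. To the identity
\[
4f=(2+\omega)(a+b)^2+(2-\omega)(a-b)^2
\]
we attach the usual Frey curve of signature $(p,p,2)$ (compare \cite{DM}), namely
\[
E=E_{a,b}:\quad Y^2=X\bigl(X^2+(2-\omega)(a-b)X+(2-\omega)f\bigr).
\]
Its invariants are
\begin{equation}\label{eq:invariants}
\begin{aligned}
\Delta&=-16(2-\omega)^3(2+\omega)f^2(a+b)^2,\\
c_4&=16(2-\omega)\bigl(f-(2+\omega)(a+b)^2\bigr),
\end{aligned}
\end{equation}
and hence
\begin{equation}\label{eq:j}
j(E)=256\,\frac{(u+1)^3}{u},\qquad\text{where}\quad u=-\frac{(2+\omega)(a+b)^2}{f}.
\end{equation}
The element $2+\omega=\omega_{(r+1)/2}^2$ is the square of a unit. The curve $E$ has a $K$-rational point of order $2$, and $K(E[2])=K(\sqrt{\omega^2-4})=L$.

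\begin{lemma}\label{lem:reduction}
Let $(a,b,c)$ be a solution with exponent $p$, and let $\fq$ be a prime of $K$ above $q\nmid2r$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $E$ has multiplicative reduction at $\fq$ if $\fq\mid f(a+b)$, and good reduction otherwise.
\item If $q\nmid C$, then $p\mid v_\fq(\Delta)$.
\item If $q\mid C$ and $q\not\equiv1\pmod r$, then $v_\fq(j(E))=-2\bigl(v_q(C)+p\,v_q(c)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\fq$ divides at most one of $f$ and $a+b$, it does not divide both $c_4$ and $\Delta$. This gives (i). Part (ii) follows from the coprimality of the factors of $a^r+b^r=Cc^p$. In (iii) we have $q\nmid\Norm_{K/\Q}(f)$, so $v_q(a+b)=v_q(Cc^p)$.
\end{proof}

\begin{proposition}\label{prop:obstructing}
Suppose that $C$ has a prime factor $q_0\nmid2r$ with $q_0\not\equiv1\pmod r$. Consider a sequence of solutions with $|c|>1$ and $p\to\infty$. After passing to a subsequence, there is an elliptic curve $E'/K$ such that:
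\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\rhobar_{E_{a,b},p}\simeq\rhobar_{E',p}$ for every term of the sequence;
\item $E'$ has good reduction away from $2rC$, and $v_\fq(j(E'))<0$ for every $\fq$ above a prime $q\mid C$ with $q\nmid2r$ and $q\not\equiv1\pmod r$;
\item $E'[2]\subset E'(L)$;
\item each prime $\ell\nmid2rC$ divides $c$ for only finitely many terms.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $|a^r+b^r|\geq2^p$, each value of $j(E)$ occurs finitely often. All but finitely many $j$-invariants in $K$ are modular \cite[Theorem~5]{FLS}, so we may assume that $E$ is modular. For large $p$, the curve $E$ is semistable above $p$, and so $\rhobar_{E,p}$ is irreducible by \cite[Theorem~6]{FS}. By Lemma~\ref{lem:reduction} and level lowering \cite[Theorem~7]{FS}, this representation arises from a Hilbert newform $\ff$ of parallel weight $2$ whose level is supported at $2rC$ with bounded exponents. There are finitely many such forms, so we may assume that $\ff$ is the same for all terms.

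Fix a prime $\fl\nmid2rC$ of $K$. Modulo a prime above $p$, the eigenvalue $a_\fl(\ff)$ is congruent to $a_\fl(E)$ if $E$ has good reduction at $\fl$, and to $\pm(\Norm\fl+1)$ otherwise. These integers are bounded, so the congruence is an equality for large $p$. The Ramanujan bound \cite{Blasius} rules out the second alternative. Hence, for large $p$,
\begin{equation}\label{eq:traces}
\fl\nmid f(a+b)\qquad\text{and}\qquad a_\fl(\ff)=a_\fl(E).
\end{equation}
This proves (iv), and shows that $\ff$ has rational eigenvalues.

Let $\fq$ be as in (ii). By Lemma~\ref{lem:reduction}(iii), for large $p$ the integer $v_\fq(j(E))$ is negative and prime to $p$. Thus the image of inertia at $\fq$ under $\rhobar_{E,p}$ has order divisible by $p$. In this situation, applied to $\fq\mid q_0$, the form $\ff$ is known to correspond to an elliptic curve $E'/K$ \cite[Corollary~2.2]{FS}. This gives (i). It also gives (ii), because the image of inertia has order dividing $24$ at a prime of potentially good reduction.

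It remains to prove (iii). By \eqref{eq:traces}, the number $\#E'(\F_\fl)$ is even for all $\fl\nmid2rC$, and is divisible by $4$ when $\fl$ splits in $L$. By Chebotarev, the image of $\rhobar_{E',2}$ has no element of order $3$. So $E'$ has a model $Y^2=X(X^2+AX+B)$ over $K$.

Over a finite field of odd characteristic, if such a curve has order divisible by $4$, then either all its $2$-torsion is rational or $(0,0)$ is divisible by $2$. Accordingly, $A^2-4B$ or $B$ is a square. By Chebotarev, every element of $G_L$ therefore fixes $\sqrt{A^2-4B}$ or $\sqrt B$. A group is not the union of two proper subgroups, so one of these square roots lies in $L$. They generate the $2$-division fields of $E'$ and of $E'/\langle(0,0)\rangle$, respectively. Replacing $E'$ by the latter curve if necessary, we obtain (iii) without affecting (i) and (ii).
\end{proof}

\section{Solutions with $c$ even}\label{sec:even}

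Our computation at $2$ requires $a+b$ to be odd. We deduce this from the even Frey representation of Darmon \cite[\S1.3]{Darmon}, which has no wild ramification at $2$. The argument follows the pattern of Darmon's program; the modularity it needs was proved recently by Mocanu--Pacetti--Villagra Torcomian \cite{MPV}.

Given a solution, put $T=-a^r/b^r$, so that $1-T=Cc^p/b^r$. The hypergeometric motive $\mathcal H\bigl((\frac1r,-\frac1r),(\frac2r,-\frac2r)\mid T\bigr)$ gives a compatible system
\[
\rho_\fp:G_K\longrightarrow\GL_2(K_\fp)
\]
with cyclotomic determinant \cite[Theorem~3.2]{MPV}. Its restriction to $G_L$ is realized in the Tate module of the Jacobian $J$ of the curve
\[
y^r=\frac1x\Bigl(\frac{1-Tx}{1-x}\Bigr)^3,
\]
which has genus $r-1$. Let $\fp\mid p$. We use the following properties. The first three are in \cite{Darmon} and \cite{GP}, and the last is \cite[Theorem~A(2)]{MPV}.
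\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item At $\fl\nmid rCc$ the reduction is good. The trace $a_\fl$ lies in $\cO_K$, and the roots of $X^2-a_\fl X+\Norm\fl$ have absolute value $\sqrt{\Norm\fl}$ in every complex embedding.
\item At $\fl\mid Cc$ with $\fl\neq\fr$, including the case $\fl\mid2$, the reduction is purely multiplicative. If moreover $p\mid v_\fl(1-T)$, then $\rhobar_\fp$ is unramified at $\fl$ when $\fl\nmid p$, and finite at $\fl$ when $\fl\mid p$.
\item The conductor exponent at $\fr$ is bounded in terms of $r$.
\item Apart from finitely many $T$, the system is modular provided that $-T$ and $1-T$ are not both squares in $L$.
\end{enumerate}
The prime $2$ plays no special role in (H2) because the cover has degree $r$. When $T\equiv1\pmod\fl$, the branch points $1$ and $1/T$ coalesce and have opposite exponents. The stable reduction consists of two rational curves meeting in $r$ nodes, each of thickness $v_\fl(1-T)$.

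\begin{proposition}\label{prop:even}
In the setting of Proposition~\ref{prop:obstructing}, suppose that $C$ is odd. Then $c$ is odd for all but finitely many terms of the subsequence.
\end{proposition}

\begin{proof}
If $-T$ and $1-T$ are squares in $L$, then $a/b=x^2$ for an $L$-rational point $(x,y)$ of the curve $y^2=x^{2r}+1$. By Faltings' theorem this leaves finitely many $a/b$. So $\rho_\fp$ is modular for large $p$, by (H4).

We next show that $\rhobar_\fp$ is absolutely irreducible for large $p$, by the standard argument with units. Suppose that its semisimplification is $\theta\oplus\theta'$. The variety $J$ becomes semistable over an extension of bounded degree. Hence there is an even integer $N$, depending only on $r$, such that $\theta^N$ is unramified away from $p$. At the primes above $p$, which are unramified in $K$, the representation $\rhobar_\fp$ is finite. By Raynaud's theorem \cite{Raynaud}, the restriction of $\theta$ to inertia there is a product of distinct fundamental characters. Class field theory then gives a subset $\Sigma\subset\Gal(K/\Q)$ such that
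\[
\theta^N\bigl((\gamma)\bigr)\equiv\prod_{\sigma\in\Sigma}\sigma(\gamma)^N\pmod\fp
\qquad\text{for all $\gamma\in\cO_K$ prime to $p$.}
\]
If $\Sigma$ is neither empty nor the whole group, Dirichlet's unit theorem provides a unit $\gamma$, depending only on $\Sigma$, for which the product is not $1$. This bounds $p$. Otherwise, since $\theta\theta'$ is cyclotomic, we may interchange the two characters and assume that $\theta^{Nh}=1$, where $h$ is the class number of $K$.

Now fix $\fl\nmid2rC$. By Proposition~\ref{prop:obstructing}(iv) we have $\fl\nmid c$ for large $p$. Then $\fp$ divides the resultant of $X^{Nh}-1$ and $X^2-a_\fl X+\Norm\fl$. By (H1), this resultant is nonzero and has bounded norm, so $p$ is again bounded. This proves irreducibility.

We may now apply the level lowering theorems of Fujiwara, Jarvis and Rajaei, combined as in the proof of \cite[Theorem~7]{FS}. By (H1)--(H3), the representation $\rhobar_\fp$ arises from a newform $\fg$ of parallel weight $2$ and level dividing $\fr^kC$, with $k$ bounded. There are finitely many such $\fg$, and their levels are odd. If $c$ is even, then (H2) at a prime $\fP\mid2$ shows that $p$ divides the norm of $a_\fP(\fg)^2-(\Norm\fP+1)^2$. This number is nonzero by the Ramanujan bound, so $p$ is bounded.
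\end{proof}

\begin{corollary}\label{cor:obstructing}
Let $C$ be odd, with a prime factor $q_0\neq r$ such that $q_0\not\equiv1\pmod r$. In any sequence of solutions with $p\to\infty$, there is a term with $p>r$ and $a+b$ odd for which some $E'/K$ satisfies \textup{(i)--(iii)} of Proposition~\ref{prop:obstructing}.
\end{corollary}

\begin{proof}
We have $a+b\equiv Cc^p\equiv c\pmod2$. If a term with $p>r$ has $|c|=1$, take $E'=E_{a,b}$ and use Lemma~\ref{lem:reduction}. Otherwise apply Propositions~\ref{prop:obstructing} and~\ref{prop:even}.
\end{proof}

\section{Reduction to the separation of conjugates}\label{sec:reduction}

We first prove a finiteness statement for unit equations in which infinitely many primes are inverted.

\begin{lemma}\label{lem:finite}
Let $H\subset\Gal(L/\Q)$ be the subgroup of order $d$, and let $S$ be a finite set of primes. There are only finitely many $\lambda\in L$ such that
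\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\lambda$ and $1-\lambda$ are units at all primes not above $S\cup\cP_d$, and
\item the $H$-orbit of $\lambda$ has at least three elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the group of elements of $L$ that are units at all primes not above $S$. The decomposition group of a prime $q\in\cP_d$ is generated by $\sigma_q$. It contains $H$, since $\Gal(L/\Q)$ is cyclic. So $H$ fixes every prime of $L$ above $\cP_d$, and by (i) the elements
\[
X_\sigma=\frac{\sigma(\lambda)}{\lambda},\qquad Y_\sigma=\frac{1-\sigma(\lambda)}{1-\lambda}\qquad(\sigma\in H)
\]
lie in $U$. They satisfy
\[
\lambda X_\sigma+(1-\lambda)Y_\sigma=1,
\]
and by (ii) at least three of the pairs $(X_\sigma,Y_\sigma)$ are distinct.

By \cite[Theorem~1]{EGST}, the pairs $(\alpha,\beta)\in L^\times\times L^\times$ for which $\alpha X+\beta Y=1$ has more than two solutions in $U\times U$ lie in finitely many cosets of $U\times U$. Thus $(\lambda,1-\lambda)$ lies in one of these cosets. By the finiteness theorem for unit equations, each coset contains only finitely many pairs with sum $1$.
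\end{proof}

We can now reduce both theorems of the introduction to a property of the Frey curve alone.

\begin{theorem}\label{thm:criterion}
Suppose that the following holds.
\begin{itemize}[leftmargin=2.5em]
\item[$(\ast)$] Let $a,b$ be coprime integers with $a+b$ odd, let $p$ be an odd prime, and let $\sigma\in\Gal(K/\Q)$. If $\rhobar_{\sigma E_{a,b},p}$ is isomorphic to the twist of $\rhobar_{E_{a,b},p}$ by a character of order at most $2$, then $\sigma=1$.
\end{itemize}
Then Theorems~\ref{thm:main} and~\ref{thm:explicit} hold.
\end{theorem}

\begin{proof}
Let $E=E_{a,b}$, $p$ and $E'$ be as in Corollary~\ref{cor:obstructing}. We claim that
\begin{equation}\label{eq:generates}
\Q(j(E'))=K.
\end{equation}
Indeed, suppose that $\sigma\in\Gal(K/\Q)$ fixes $j(E')$. This invariant is not integral, so it differs from $0$ and $1728$. Hence $\sigma E'$ is the twist of $E'$ by a character $\psi$ with $\psi^2=1$, and
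\[
\rhobar_{\sigma E,p}\simeq\rhobar_{\sigma E',p}\simeq\rhobar_{E',p}\otimes\psi\simeq\rhobar_{E,p}\otimes\psi .
\]
By $(\ast)$ we get $\sigma=1$, as claimed.

Since $E'[2]\subset E'(L)$, any Legendre parameter $\lambda$ of $E'$ lies in $L$. It satisfies
\begin{equation}\label{eq:legendre}
j(E')=j(\lambda):=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
\end{equation}
As $E'$ has good reduction away from $2rC$, both $\lambda$ and $1-\lambda$ are units away from $2rC$. By \eqref{eq:generates}, the stabilizer of $\lambda$ in $\Gal(L/\Q)$ is contained in $\{\sigma_1,\sigma_{-1}\}$.

\smallskip
\emph{Deduction of Theorem~\ref{thm:main}.}
Enlarge $S$ so that it contains $2$ and $r$. Let $\Lambda$ be the finite set given by Lemma~\ref{lem:finite}. Let $\cE$ consist of $S$ and of the rational primes below those at which $j(\lambda)$ is not integral for some $\lambda\in\Lambda$.

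Let $C$ be as in the theorem, with a prime factor $q_0\notin\cE$. Then $q_0\in\cP_d$, so $q_0\neq r$ and $q_0\not\equiv1\pmod r$. Suppose that there are solutions for infinitely many $p$, and take $E'$ and $\lambda$ as above. The $H$-orbit of $\lambda$ has $d\geq3$ elements if $d$ is odd, and at least $d/2\geq3$ elements if $d$ is even. Thus $\lambda\in\Lambda$. But $j(\lambda)$ is not integral above $q_0$, by Proposition~\ref{prop:obstructing}(ii). This contradicts $q_0\notin\cE$.

\smallskip
\emph{Deduction of Theorem~\ref{thm:explicit}.}
Let $q_0$ be a prime factor of $C$. Suppose that there are solutions with $r\nmid a+b$ for infinitely many $p$, and apply Corollary~\ref{cor:obstructing} to them.

We have $f\equiv(a+b)^2\not\equiv0\pmod\fr$, so \eqref{eq:invariants} gives $v_\fr(\Delta)=3$ and $v_\fr(c_4)\geq1$. For a curve with potentially good reduction in residue characteristic at least $5$, the image of inertia has order $12/\gcd(12,v(\Delta))$; see \cite[\S5.6]{Serre}. This order is $4$ for $E$ at $\fr$, and hence the image of inertia also has order $4$ for $E'$. Potentially multiplicative reduction would give an order dividing $2p$. So $E'$ has potentially good reduction at $\fr$, and its discriminant has odd valuation there. Therefore $K(E'[2])\neq K$, that is, $K(E'[2])=L$.

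It follows that $E'$ has a model $Y^2=X(X-\gamma)(X-\bar\gamma)$ with $\gamma\in L$, and we take $\lambda=\gamma/\bar\gamma$. All complex absolute values of $\lambda$ equal $1$. By the hypothesis on $C$, complex conjugation fixes every prime of $L$ above $rC$, so $\lambda$ is a unit at these primes. Thus $\lambda$ is a unit away from $2$. Since $j(\lambda)$ is not integral at any prime above $q_0$, formula \eqref{eq:legendre} shows that $\lambda\equiv1$ modulo each of these primes.

The automorphism $\sigma_2$ fixes the primes above $2$. Hence $\sigma_2(\lambda)/\lambda$ is a unit with all absolute values equal to $1$, and by Kronecker's theorem it is a root of unity. It is congruent to $1$ modulo the primes above $q_0\nmid2r$, so it equals $1$. Thus $\sigma_2$ fixes $\lambda$, which is impossible because $2\not\equiv\pm1\pmod r$.
\end{proof}

The next two sections prove $(\ast)$.

\section{An invariant of inertia at 2}\label{sec:inertia}

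Let $M$ be the completion of the maximal unramified extension of $\Q_2$. Its ring of integers $\cO$ has residue field $\Fbar_2$. Let $u\in\cO$ be such that $u$ and $u+1$ are units. We can write
\[
u\equiv s^4(1+2e)\pmod4
\]
with $s,e\in\cO$. Both $s$ and $e$ are unique modulo $2$, and $s\not\equiv0,1\pmod2$. We define
\[
\iota(u)=\frac{(s+e)^3}{s^4}\in\Fbar_2 .
\]

\begin{lemma}\label{lem:quartic}
Let $Q/M$ be an extension of degree $4$. Let $y$ be a uniformizer of $Q$, with minimal polynomial $R$. The class of
\[
\Norm_{Q/M}(y)^3\big/\Norm_{Q/M}(R'(y))
\]
in $M^\times/(1+2\cO)$ does not depend on $y$.
\end{lemma}

\begin{proof}
The extension is totally ramified. So any other uniformizer is $G(y)$, where $G\in\cO[X]$, $G(0)\in2\cO$ and $t=G'(0)$ is a unit. Let $y_1,\dots,y_4$ be the conjugates of $y$. The quotients $G(y_i)/y_i$ and $(G(y_i)-G(y_k))/(y_i-y_k)$ all have the same residue as $t$. Hence the numerator $\prod_iy_i^3$ and the denominator $\prod_{i\neq k}(y_i-y_k)$ are both multiplied by units congruent to $t^{12}$.
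\end{proof}

\begin{proposition}\label{prop:invariant}
Let $A/M$ be an elliptic curve with $j(A)=256(u+1)^3/u$, where $u$ and $u+1$ are units. For any odd prime $p$, the field $M(A[p])$ determines $\iota(u)$.
\end{proposition}

\begin{proof}
The curve $A$ has potentially good reduction. By \cite[\S2, Corollary~3]{ST}, the field $M'=M(A[p])$ is the smallest extension over which $A$ has good reduction, and so $M'=M(A[3])$. Its Galois group embeds in $\SL_2(\F_3)$.

Put $I=(u+1)^3/u$. The map $X_0(3)\to X(1)$ is given by $j=(t+27)(t+3)^3/t$, and $j(A)\neq0,1728$ because it has valuation $8$. Substituting $t=4w-3$, we see that the four subgroups of order $3$ of $A$ correspond to the roots of
\[
P(w)=w^4+6w^3-4Iw+3I .
\]
A subgroup of $\SL_2(\F_3)$ is transitive on $\PP^1(\F_3)$ exactly when it is the quaternion group or the whole group. In both groups, the subgroups of index $4$ are all conjugate. Therefore $M'$ determines whether $P$ is irreducible and, if it is, the isomorphism class of the field $Q=M[w]/(P)$.

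Let $w_0=(s+1)^3/s$, which is a unit. Since $(s+1)^4\equiv s^4+2s^2+1\pmod4$, we have
\[
u+1\equiv(s+1)^4+2(s^2+es^4)\pmod4,
\]
and consequently
\[
I\equiv w_0^4\Bigl(1+2\,\frac{s^2+es^4}{(s+1)^4}+2e\Bigr)
\equiv w_0^4\Bigl(1+2\,\frac{s^2+e}{(s+1)^4}\Bigr)\pmod4 .
\]
It follows that $P(w_0)\equiv w_0^4-I+2w_0^3\equiv2\kappa\pmod4$, where
\[
\kappa\equiv w_0^3\Bigl(\frac{s^2+e}{s(s+1)}+1\Bigr)\equiv w_0^3\,\frac{s+e}{s(s+1)}\pmod2 .
\]
In particular $\kappa^3/w_0^8$ reduces to $\iota(u)$. Now consider
\[
R(y)=P(w_0+y)=y^4+(4w_0+6)y^3+(6w_0^2+18w_0)y^2+(4w_0^3+18w_0^2-4I)y+P(w_0).
\]
All its non-leading coefficients are even, and the coefficient of $y$ is congruent to $2w_0^2$ modulo $4$.

Suppose that $\iota(u)=0$, so that $4\mid P(w_0)$. If $R$ were irreducible, all its roots would have valuation at least $1/2$, and the coefficient of $y$ would have valuation at least $3/2$. So $P$ is reducible.

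Suppose that $\iota(u)\neq0$. Then $R$ is Eisenstein, and a root $y$ is a uniformizer of $Q$. The element $R'(y)/(2w_0^2)$ is a unit with residue $1$. Hence
\[
\frac{2\Norm_{Q/M}(y)^3}{\Norm_{Q/M}(R'(y))}\equiv\frac{2(2\kappa)^3}{(2w_0^2)^4}=\frac{\kappa^3}{w_0^8}\pmod2 .
\]
By Lemma~\ref{lem:quartic}, the field $Q$ determines $\iota(u)$. In both cases, therefore, $M'$ determines $\iota(u)$.
\end{proof}

We apply this to the Frey curve. For $\eps\in\{0,1\}$ put
\[
F_\eps(x)=\frac{(1+x+\eps x^4)^3}{x^4}\in\F_2(x).
\]

\begin{corollary}\label{cor:invariant}
Let $a,b$ be coprime with $a+b$ odd, and let $\eps\equiv ab/2\pmod2$. Let $p$ be an odd prime. Suppose that $\rhobar_{\sigma_gE,p}\simeq\rhobar_{E,p}\otimes\psi$ with $\psi^2=1$. Then
\begin{equation}\label{eq:invariance}
F_\eps(\xi^g+\xi^{-g})=F_\eps(\xi+\xi^{-1})
\quad\text{for every $\xi\in\Fbar_2^\times$ of order $r$.}
\end{equation}
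\end{corollary}

\begin{proof}
Embed $L$ in $M$ so that $\zeta$ reduces to $\xi$. Since $r>3$, we have $\omega\not\equiv0,1\pmod2$. Choose $s$ with $s^2\equiv\omega_{(r+1)/2}\pmod2$. Then $s^4\equiv2+\omega\pmod4$. We also have $(a+b)^2\equiv1$ and $f\equiv1+2\eps\omega\pmod4$. So the element $u$ of \eqref{eq:j} satisfies
\[
u\equiv s^4\bigl(1+2(1+\eps\omega)\bigr)\pmod4 .
\]
Thus $u$ and $u+1$ are units, and
\[
\iota(u)^4=\frac{\bigl(s^4+(1+\eps\omega)^4\bigr)^3}{s^{16}}=F_\eps(\xi+\xi^{-1}).
\]
In the same way $\iota(\sigma_gu)^4=F_\eps(\xi^g+\xi^{-g})$. The twist of $E$ by $\psi$ has $j$-invariant $j(E)$, and it has the same $p$-division field over $M$ as $\sigma_gE$. Proposition~\ref{prop:invariant} gives $\iota(u)=\iota(\sigma_gu)$.
\end{proof}

\section{Separating the conjugates}\label{sec:separation}

\begin{theorem}\label{thm:separation}
Let $r\geq7$ be prime, $\eps\in\{0,1\}$ and $g\in(\Z/r\Z)^\times$. If \eqref{eq:invariance} holds, then $g=\pm1$.
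\end{theorem}

\begin{proof}
The elements $g$ satisfying \eqref{eq:invariance} form a subgroup of $(\Z/r\Z)^\times$ containing $-1$. Suppose that it is larger than $\{\pm1\}$. Then it contains the subgroup of order $\delta$, where $\delta$ is $4$ or an odd prime. We may therefore assume that \eqref{eq:invariance} holds for every $g$ of order $\delta$.

We work in $\F_2[X]/(X^r-1)$ and write $[k]=X^k+X^{-k}$. Using $[k][l]=[k+l]+[k-l]$, we find
\[
(1+[1]+\eps[4])^3=(1+[1]+\eps[4])(1+[2]+\eps[8])=\sum_{k\in D_\eps}X^k=:D(X),
\]
where
\[
D_0=\{0,\pm2,\pm3\},\qquad D_1=\{0,\pm3,\pm6,\pm7,\pm8,\pm9,\pm12\}.
\]
Clearing denominators in \eqref{eq:invariance} gives
\[
D(X)\,[4g]=D(X^g)\,[4];
\]
this holds at $X=1$ as well, because both sides vanish there. Let $\chi(k)\in\F_2$ be the parity of the number of elements of $D_\eps$ congruent to $k$ modulo $r$. Comparing the coefficients of $X^{gm}$, we obtain, for every $m\in\Z/r\Z$,
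\begin{equation}\label{eq:parity}
\chi\bigl(g(m+4)\bigr)+\chi\bigl(g(m-4)\bigr)+\chi(m+4g^{-1})+\chi(m-4g^{-1})=0 .
\end{equation}
We first reduce to finitely many pairs $(r,\delta)$, and then contradict \eqref{eq:parity} for each of them.

\smallskip
\emph{The case $\delta=4$.} Here $g^{-1}=-g$. Take $m=4$ in \eqref{eq:parity}. As $\chi(0)=1$, one of $8g$, $4+4g$, $4-4g$ is congruent to some $k\in D_\eps$. So $r$ divides $k^2+64$ or $(k-4)^2+16$. For $\eps=0$ this leaves $r\in\{13,17,73\}$, and for $\eps=1$ it leaves
\[
r\in\{13,17,29,37,41,73,113,137\}.
\]

\smallskip
\emph{The case of $\delta$ odd.} The $\delta$ elements $\xi^{g^i}+\xi^{-g^i}$ are distinct and lie in one fibre of $F_\eps$. Since $\deg F_0=4$ and $\deg F_1=12$, we have $\delta=3$ if $\eps=0$, and $\delta\leq11$ if $\eps=1$.

To bound $r$, let $\phi=\sum_k\phi_kX^k$ be the unique element of $\F_2[X]/(X^r-1)$ that vanishes at $1$ and takes the value $F_\eps(\xi+\xi^{-1})$ at each $\xi$ of order $r$. By \eqref{eq:invariance} and uniqueness, $\phi_{gk}=\phi_k$ for all $k$. Moreover,
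\[
[4]\,\phi=D(X)+\sum_{k\bmod r}X^k,
\]
since the two sides agree at every $r$-th root of unity. Thus $\phi_{k+8}=\phi_k$ for at most $|D_\eps|$ values of $k$. By the invariance under $g$, for each $i$ we likewise have $\phi_{k+8g^i}=\phi_k$ for at most $|D_\eps|$ values of $k$.

Since $1+g+\dots+g^{\delta-1}=0$, the walk
\[
k,\quad k+8,\quad k+8+8g,\quad\dots,\quad k+8(1+g+\dots+g^{\delta-1})
\]
is closed, whatever the value of $k$. It has odd length, so the coefficient of $\phi$ cannot change at every step. Each of the $\delta$ steps leaves the coefficient unchanged for at most $|D_\eps|$ starting points $k$. Hence $r\leq\delta\,|D_\eps|$. That is, $r\leq15$ if $\eps=0$, and $r\leq13\delta$ if $\eps=1$. We also have $r\equiv1\pmod\delta$.

\smallskip
\emph{The remaining cases.} For each of them, the following table gives a triple $(r,g,m)$ such that $g$ has order $\delta$ modulo $r$ and the left side of \eqref{eq:parity} equals $1$.
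\[
\begin{array}{c|c|l}
\eps&\delta&(r,g,m)\\ \hline
0&3&(7,2,4),\ (13,3,6)\\
0&4&(13,5,4),\ (17,4,4),\ (73,27,33)\\ \hline
1&3&(7,2,4),\ (13,9,4),\ (19,7,1),\ (31,5,4),\ (37,10,4)\\
1&4&(13,5,4),\ (17,4,4),\ (29,12,4),\ (37,6,2),\\
 & &(41,9,1),\ (73,27,1),\ (113,15,3),\ (137,37,1)\\
1&5&(11,3,2),\ (31,2,6),\ (41,18,4),\ (61,9,4)\\
1&7&(29,7,4),\ (43,35,4),\ (71,20,4)\\
1&11&(23,2,4),\ (67,15,4),\ (89,8,4)
\end{array}
\]
For example, for $\eps=1$ and $(31,2,6)$ the four arguments of $\chi$ are $20,4,8,4$, and only $8$ is congruent to an element of $D_1$. Each entry contradicts \eqref{eq:parity}.
\end{proof}

\section{Proofs of the main results}

Corollary~\ref{cor:invariant} and Theorem~\ref{thm:separation} together establish condition $(\ast)$. Theorems~\ref{thm:main} and~\ref{thm:explicit} now follow from Theorem~\ref{thm:criterion}.

For Corollary~\ref{cor:main}(i), let $S$ be the set of prime factors of $C_0$. A prime $q\neq r$ with $q^4\not\equiv1\pmod r$ belongs to $\cP_d$, where $d\nmid4$ is its order modulo $r$. It is enough to discard $r$ and the union of the sets $\cE$ over the finitely many possible $d$.

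For Corollary~\ref{cor:main}(ii), let $d$ be the odd prime dividing $r-1$ and take $S=\{r\}$. Every prime $q\not\equiv0,\pm1\pmod r$ lies in $\cP_d$, and only finitely many square-free integers have all their prime factors in $\cE$. \qed

\end{document}
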